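\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{context}[thm]{Context}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\jd}{jdim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Hig}{\mathscr{H}}
\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
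\newcommand{\bH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}
\title{\textbf{Higgs stacks have rational singularities\\
exactly over the reduced cameral curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularities of the stack of all $G$-Higgs bundles on a complex
curve of genus $g\geq 2$, where $G$ is a reductive group. We show that it has
rational singularities along a whole Hitchin fiber if and only if the cameral
curve is reduced. Every other fiber contains points that are not even log
canonical. The semistable locus has rational singularities in every degree.
In rank two we determine the non-rational locus: it consists of the nilpotent
Higgs bundles whose degree of instability is at least $4g-4$.
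\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\geq2$, and
let $G$ be a connected reductive group. The stack $\Hig_G$ of $G$-Higgs bundles
on $C$ is the classical cotangent stack of the stack $\Bun_G$ of $G$-bundles.
Beilinson and Drinfeld showed that it is a local complete intersection
\cite{BD}, a fact on which their quantization of the Hitchin system rests.
Its connected components are moreover integral and normal
\cite[Thm.~B]{dCFFM}.

The next question is whether $\Hig_G$ has rational singularities. On the
semistable locus of degree zero the answer is positive, by work of
Aizenbud--Avni \cite{AA}, Budur \cite{Budur} and Herbig--Schwarz--Seaton
\cite{HSS}. The semistable locus in the other degrees is left aside in
\cite[\S6]{dCFFM}, and we know of no earlier answer at the unstable points.

In this article we answer the question for every $G$, every $g\geq 2$ and every
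degree. The answer is negative as soon as $G$ is not a torus, and the Hitchin
fibers along which it is positive can be described exactly.

We need some notation. A $G$-Higgs bundle is a pair $(E,\varphi)$, where $E$ is
a $G$-bundle and $\varphi\in H^0(C,\ad(E)\otimes\omega_C)$. For
$d\in\pi_1(G)$, let $\Hig_G^d$ be the component on which $E$ has degree $d$,
and let $h\colon\Hig^d_G\to A$ be the Hitchin morphism. Following \cite{Ngo},
we write $A^\heartsuit\subset A$ for the open locus over which $\varphi$ is
generically regular semisimple. Equivalently, it is the locus of reduced cameral
curves. The \emph{degree of instability} of $E$ is
\[
\iota(E):=\max\{\deg F\mid F\subset\ad(E)\text{ a coherent subsheaf}\}\geq0 .
\]

Our results are the following.
\begin{itemize}
\item Theorem~\ref{thmA}: the Hitchin fibers along which $\Hig_G^d$ has
rational singularities are those over $A^\heartsuit$.
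\item Theorem~\ref{thmB}: the rational locus and the log canonical locus in
rank two.
\item Theorem~\ref{thmC}: sufficient conditions for rationality at a point, for
an arbitrary group.
\end{itemize}

\subsubsection*{Main result on the Hitchin fibers}

\begin{introthm}[\S\ref{ss:proofA}]\label{thmA}
Fix $d\in\pi_1(G)$ and $a\in A(\bC)$. The following are equivalent.
\begin{enumerate}[(1)]
\item The point $a$ lies in $A^\heartsuit$.
\item The stack $\Hig^d_G$ has rational singularities at every point of
$h^{-1}(a)$.
\item The stack $\Hig^d_G$ is log canonical at every point of $h^{-1}(a)$.
\end{enumerate}
In particular, if $G$ is not a torus, then no connected component of $\Hig_G$
has rational singularities.
\end{introthm}

The statement concerns the singularities of the total space along the fiber,
and not those of the fiber itself. The obstruction is easy to describe. Outside
$A^\heartsuit$, Hecke modifications produce families of pairwise
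non-isomorphic Higgs bundles with arbitrarily many parameters inside one fiber.
The dimension of the stack does not detect these families, because the
automorphism groups grow with them. The dimension of its space of tangent
vectors does detect them.

\subsubsection*{The case of rank two}

If $E$ is a vector bundle of rank two, then $\iota(E)=0$ when $E$ is
semistable. Otherwise $\iota(E)=2\deg M-\deg E$, where $M$ is the destabilizing
line subbundle.

\begin{introthm}[\S\ref{ss:proofB}]\label{thmB}
Let $G$ have semisimple rank one, for instance $G=\mathrm{GL}_2$,
$\mathrm{SL}_2$ or $\mathrm{PGL}_2$. Let $x=(E,\varphi)$ be a $G$-Higgs bundle,
and let $\varphi_0$ be the trace-free part of $\varphi$.
\begin{enumerate}[(1)]
\item The stack $\Hig_G$ fails to have rational singularities at $x$ if and
only if $\varphi_0$ is nilpotent and $\iota(E)\geq 4g-4$.
\item The stack $\Hig_G$ fails to be log canonical at $x$ if and only if
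$\varphi_0$ is nilpotent and $\iota(E)\geq 4g-3$.
\end{enumerate}
\end{introthm}

A semistable Higgs bundle of rank two has $\iota(E)\leq2g-2$. Rationality
therefore persists up to twice this bound, through a range in which the
automorphism groups have large unipotent radicals. To treat these points we use
jets. We reduce the problem to a log canonical threshold on the Hilbert scheme
of points of $C\times\bA^1$, and we bound the threshold by using that the
Hilbert--Chow morphism preserves the volume form.

\subsubsection*{Sufficient conditions for an arbitrary group}

Let $G_{\ad}$ be the adjoint group of $G$. If it is nontrivial, let $o(G)\geq2$
be the smallest dimension of a nonzero adjoint orbit in its Lie algebra.

\begin{introthm}[Proposition~\ref{p:reductive} + Corollary~\ref{c:reductive}
+ Proposition~\ref{p:linear}]\label{thmC}
Suppose that $G$ is not a torus. The stack $\Hig_G$ has rational singularities
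at $x=(E,\varphi)$ in each of the following cases.
\begin{enumerate}[(1)]
\item The group $\Aut(x)^\circ$ is reductive.
\item The Higgs bundle $x$ is semistable, of arbitrary degree.
\item We have $\iota(E)<o(G)\,g-\dim G_{\ad}$.
\end{enumerate}
\end{introthm}

The bound in (3) is linear in $g$, and this order of growth is optimal
(Remark~\ref{r:linear}). In semisimple rank at least two, we do not determine
the non-rational locus inside a given Hitchin fiber.

\subsubsection*{Comparison with earlier work}

\begin{itemize}
\item Parts (1) and (2) of Theorem~\ref{thmC} are proved along the lines of
\cite{AA,Budur,HSS}: one passes to a moment map and degenerates its equations.
The essential input is the theorem of \cite{HSS} on sums of commutators.
Analogous results for quivers and for stacks of objects in $2$-Calabi--Yau
categories are due to Vernet \cite{Vernet}. These arguments concern stacks that
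are locally quotients by reductive groups, which $\Hig_G$ is not along most of
the nilpotent cone in a way that preserves stabilizers.
\item The jet criteria that we use are those of Musta\c{t}\u{a}
\cite{Mus01,Mus02} and Ein--Musta\c{t}\u{a} \cite{EM}.
Proposition~\ref{p:criterion} applies to jets the dimension count behind the
notion of a very good stack \cite[\S1.1]{BD}. Jets of moment maps are also
used in \cite{Budur,HSS,Vernet}.
\item Jet schemes with components of excess dimension were found for the
variety of commuting pairs by Sethuraman--\v{S}ivic \cite{SS}. This is the
closest precedent known to us for the negative half of Theorem~\ref{thmA}.
\item The chart of Lemma~\ref{l:chart} is a form of the classical separation of
variables; see \cite{GNR}.
\end{itemize}

\subsection{Notation and setup}

We work over $\bC$, and points are $\bC$-points. A \emph{chart} of a stack is a
smooth morphism to it from a connected affine scheme of finite type. Rational
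and log canonical singularities are open conditions that are local in the
smooth topology. For stacks they are defined on charts.

We use the following foundational results.

\begin{thm}[{\cite{BD}, \cite[Thms.~B and C]{dCFFM}}]\label{t:basic}
Let $G$ be semisimple and let $d\in\pi_1(G)$. Then $\Hig_G^d$ is an integral
normal local complete intersection stack with affine diagonal, of dimension
$(2g-2)\dim G$, and $h$ is flat. The semistable locus is open and admits a good
moduli space.
\end{thm}

Let $\mathfrak z$ be the center of $\Lie(G)$. The splitting
$\Lie(G)=\mathfrak z\oplus\Lie(G_{\ad})$ gives
\[
\Hig_G\cong\bigl(\Hig_{G_{\ad}}\times_{\Bun_{G_{\ad}}}\Bun_G\bigr)
\times H^0(C,\mathfrak z\otimes\omega_C).
\]
Each component of $\Bun_G$ maps smoothly onto a component of $\Bun_{G_{\ad}}$
\cite[Lem.~2.2.2]{BH}, so the same holds for the Higgs stacks. Semistability,
generic regular semisimplicity and the number $\iota(E)$ are unchanged by this
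map. The Lie algebra of the automorphism group changes only by the central
summand $\mathfrak z$. We may therefore adopt the following convention.

\begin{context}
From now on $G$ is a nontrivial adjoint group with Lie algebra $\fg$. We write
$\Hig=\Hig_G$ and $N=\dim\Hig=(2g-2)\dim G$.
\end{context}

\section{Jets and deformations}

\subsection{Jet schemes}

For a scheme $X$ of finite type, let $X_m$ be the scheme of morphisms
$\Spec\bC[t]/(t^{m+1})\to X$. If $X$ is an integral local complete
intersection, then counting equations shows that every irreducible component
of $X_m$ has dimension at least $(m+1)\dim X$.

\begin{thm}[{\cite[Thm.~0.1]{Mus01}, \cite[Thm.~1.3]{EM}}]\label{t:jets}
Let $X$ be a normal local complete intersection variety.
\begin{enumerate}[(i)]
\item $X$ has rational singularities if and only if $X_m$ is irreducible for
all $m$.
\item $X$ is log canonical if and only if $\dim X_m=(m+1)\dim X$ for all $m$.
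\end{enumerate}
\end{thm}

\begin{defn}[Jet dimension]
For a point $x$ of a scheme $X$ of finite type, set
\[
\jd_x(X):=\inf_{U\ni x}\ \sup_{m\geq0}\ \frac{\dim U_m}{m+1},
\]
where $U$ runs through the open neighborhoods of $x$.
\end{defn}

If $Y\to X$ is smooth and surjective of relative dimension $\rho$, then
$Y_m\to X_m$ is smooth and surjective of relative dimension $(m+1)\rho$. Thus a
smooth morphism adds its relative dimension to $\jd$. We define $\jd$ for a
stack by computing it on a chart and subtracting the relative dimension of the
chart.

A neighborhood of $x$ embeds in a smooth variety of dimension $\dim T_xX$.
Hence
\begin{equation}\label{e:tangentbound}
\jd_x(X)\leq\dim T_xX .
\end{equation}
If $X$ is a proper closed subscheme of a smooth variety $W$, then
\cite[Cor.~0.2]{Mus02} gives
\begin{equation}\label{e:lct}
\jd_x(X)=\dim W-\lct_x(W,X).
\end{equation}
Here $\lct_x(W,X)$ is the log canonical threshold. For local generators $f_i$
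of the ideal of $X$, it is the supremum of the numbers $\lambda$ such that
$(\sum|f_i|^2)^{-\lambda}$ is integrable near $x$.

\subsection{Degenerations}

We need the following consequence of Elkik's theorem.

\begin{lemma}\label{l:elkik}
\begin{enumerate}[(i)]
\item If the tangent cone of $X$ at $x$ has rational singularities, then $X$
has rational singularities at $x$.
\item Give positive integer weights to the coordinates of an affine space. Let
$f_1,\dots,f_e$ be polynomials vanishing at the origin. Suppose that their
parts of lowest weight define a complete intersection of codimension $e$ with
rational singularities. Then so do $f_1,\dots,f_e$ near the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), let $X=\{f_1=\dots=f_e=0\}$ and let $x$ be the origin. In both
cases we have a family $\mathcal X\to\bA^1$ with a section, which over $\Gm$ is
$X\times\Gm$ with the constant section $x$. In (i) it is the deformation to the
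tangent cone. In (ii) it is obtained by rescaling the coordinates, and it is
flat along the special fiber because the lowest parts form a regular sequence.

By \cite{Elkik}, the total space of a flat family over a smooth curve has
rational singularities at any point at which the fiber does. So $\mathcal X$
has rational singularities at the special point of the section, and hence at
its general point.
\end{proof}

\subsection{The deformation complex}\label{ss:deformation}

The deformations of $x=(E,\varphi)$ are governed by the sheaf of differential
graded Lie algebras
\[
\mathscr K_x=\bigl[\ad(E)\xrightarrow{[\varphi,-]}\ad(E)\otimes\omega_C\bigr],
\]
placed in degrees $0$ and $1$; see \cite{BR,Martinengo}. We have
$\bH^0(\mathscr K_x)=\fh:=\Lie\Aut(x)$. Serre duality and the Killing form
identify $\bH^2(\mathscr K_x)$ with $\fh^\vee$, and they make
$V:=\bH^1(\mathscr K_x)$ a symplectic representation of $\Aut(x)$.

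The base of the formal miniversal deformation of $x$ is the zero scheme of a
formal Kuranishi map $V\to\fh^\vee$. This map has no linear term, and its
quadratic term is $v\mapsto\frac12[v,v]$. By the invariance of the Killing
form, the quadratic term is, up to sign, the moment map
$\mu\colon V\to\fh^\vee$.

Riemann--Roch gives $\chi(\mathscr K_x)=-N$, so that $\dim V=N+2\dim\fh$. Let
$X\to\Hig$ be a chart of relative dimension $\rho$, and let $\tilde x\in X$ lie
over $x$. Then
\begin{equation}\label{e:tangent}
\dim T_{\tilde x}X=\dim V-\dim\fh+\rho=\dim X+\dim\Aut(x).
\end{equation}

\section{Points with reductive automorphism group}

In this section we prove parts (1) and (2) of Theorem~\ref{thmC}, together with
the positive half of Theorem~\ref{thmA}. We rely on the following result.

\begin{thm}[Herbig--Schwarz--Seaton \cite{HSS}]\label{t:hss}
Let $\mathfrak k$ be a semisimple Lie algebra and let $g\geq2$. The scheme
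$\{\sum_{i=1}^g[u_i,v_i]=0\}\subset\mathfrak k^{2g}$ is a complete intersection
of codimension $\dim\mathfrak k$ with rational singularities.
\end{thm}

\begin{prop}\label{p:reductive}
If $H:=\Aut(x)^\circ$ is reductive, then $\Hig$ has rational singularities
at~$x$.
\end{prop}

\begin{proof}
\emph{Step 1: the representation $V$.} Fix $p\in C$ and trivialize $E_p$.
Evaluation at $p$ is a homomorphism $H\to G$. The characteristic polynomial of
an automorphism of $\ad(E)$ is constant along $C$, so the kernel is a normal
unipotent subgroup. It is therefore trivial. Write $\fg=\fh\oplus\fm$ as an
$H$-module. Since $\fg$ and $\fh$ are self-dual, so is $\fm$.

Decompose $\ad(E)=\bigoplus_\nu W_\nu\otimes F_\nu$, where the $W_\nu$ are
irreducible $H$-modules and the $F_\nu$ are vector bundles. In the
representation ring of $H$ we get
\[
[\fh]-[V]+[\fh^\vee]
=\sum_\nu\bigl(\chi(F_\nu)-\chi(F_\nu\otimes\omega_C)\bigr)[W_\nu]
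=(2-2g)[\fg].
\]
Hence $V\cong R\oplus R^\vee$, where $R=\fh^{\oplus g}\oplus\fm^{\oplus(g-1)}$.
Two symplectic representations of a reductive group with isomorphic underlying
modules are isomorphic \cite[Thm.~2.1]{Knop}. So we may identify $V$ with
$T^*R$.

\emph{Step 2: the moment map.} Let $S$ be the connected center of $H$, with Lie
algebra $\fs$, and let $\mathfrak k=[\fh,\fh]$. The torus $S$ acts faithfully
on $\fg$, because $G$ is adjoint, and it acts trivially on $\fh$. Its weights
on $\fm$ therefore span $\fs^\vee$. They are stable under change of sign.

Choose weights $\alpha_1,\dots,\alpha_s$ of $\fm$ that form a basis of
$\fs^\vee$. We get a decomposition of $S$-modules
\[
R=R_1\oplus R_2\oplus R_3,
\]
in which $R_1=\mathfrak k^{\oplus g}$ and
$R_2\oplus R_3=\fs^{\oplus g}\oplus\fm^{\oplus(g-1)}$, and $R_2$ has dimension
$2s$ and weights $\pm\alpha_1,\dots,\pm\alpha_s$. Give weight $i$ to the linear
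coordinates on $T^*R_i$.

Both $R_1$ and $R_2\oplus R_3$ are $H$-stable. So the part of lowest weight of
the $\mathfrak k^\vee$-component of $\mu$ is the moment map of $T^*R_1$, namely
$\sum_{i=1}^g[u_i,v_i]$. The torus $S$ acts trivially on $R_1$. So the part of
lowest weight of the $\fs^\vee$-component is the moment map of $T^*R_2$, which
in suitable coordinates is
\[
\sum_{j=1}^s(p_jq_j-p'_jq'_j)\,\alpha_j .
\]
These lowest parts define the product of the scheme of Theorem~\ref{t:hss}, of
$s$ three-dimensional ordinary double points, and of $T^*R_3$. The product is a
complete intersection of codimension $\dim\fh$ with rational singularities. By
Lemma~\ref{l:elkik}(ii), the same is true of $\mu^{-1}(0)$ near the origin.
Since $\mu^{-1}(0)$ is a cone, it is true everywhere.

\emph{Step 3: conclusion.} By Step 2, the quadratic terms of the Kuranishi
equations form a regular sequence. They therefore generate the ideal of the
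tangent cone. Consequently, the tangent cone of a chart at a point over $x$ is
the product of $\mu^{-1}(0)$ and an affine space. We conclude by
Lemma~\ref{l:elkik}(i).
\end{proof}

\begin{coroll}\label{c:reductive}
The stack $\Hig$ has rational singularities at every semistable point and at
every point of $h^{-1}(A^\heartsuit)$.
\end{coroll}

\begin{proof}
The semistable locus of each degree has a good moduli space. Each of its points
thus specializes to a point that is closed in it, and such a point has a
reductive stabilizer \cite[Prop.~12.14]{Alper}. The rational locus is open, so
the first assertion follows from Proposition~\ref{p:reductive}.

Now let $h(x)\in A^\heartsuit$, and choose $p\in C$ at which $\varphi$ is
regular semisimple. Evaluation at $p$ maps $\Aut(x)^\circ$ to a maximal torus
of $G$. Suppose that $\xi\in\fh$ vanishes at $p$. Its characteristic polynomial
is constant, so $\xi$ is nilpotent everywhere. At a general point of $C$ it
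lies in the Cartan subalgebra that centralizes $\varphi$. Hence $\xi=0$. The
evaluation map thus has finite kernel, and $\Aut(x)^\circ$ is a torus.
Proposition~\ref{p:reductive} applies again.
\end{proof}

\section{Families with many parameters}

\subsection{An obstruction from tangent vectors}

Let $T$ be an irreducible variety. We call a morphism $T\to\Hig$
\emph{effective} if each isomorphism class of Higgs bundles occurs at only
finitely many points of $T$.

\begin{prop}\label{p:obstruction}
Let $T\to\Hig$ be an effective morphism whose image lies in a Hitchin fiber,
and let $x$ be a point in the closure of the image.
\begin{enumerate}[(i)]
\item If $\dim T\geq N$, then $\Hig$ does not have rational singularities at
$x$.
\item If $\dim T>N$, then $\Hig$ is not log canonical at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X\to\Hig$ be any chart whose image contains $x$, and let $\rho$ be its
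relative dimension. It is enough to prove that $X$ does not have rational
singularities in case (i), and that it is not log canonical in case (ii).

After shrinking $T$, we may assume that it maps into the image of $X$, and that
the automorphism groups of its points have constant dimension $e$. The scheme
$T\times_\Hig X$ has dimension $\dim T+\rho$. Each nonempty fiber of its
projection to $X$ is, as a set, a finite union of torsors under groups of
dimension $e$. The image is thus a constructible set $Z\subset X$ of dimension
$\dim T+\rho-e$.

By \eqref{e:tangent}, the part of $X_1$ that lies over $Z$ has dimension
\[
(\dim T+\rho-e)+(\dim X+e)=2\dim X+(\dim T-N).
\]
If $\dim T>N$, then $X$ is not log canonical by Theorem~\ref{t:jets}(ii).

Suppose that $X$ has rational singularities. Then $X_1$ is irreducible of
dimension $2\dim X$. The set $Z$ lies over one point of $A$, so it is not dense
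in $X$. The part of $X_1$ over $Z$ therefore has dimension less than $2\dim X$,
which means that $\dim T<N$.
\end{proof}

\subsection{Hecke modifications over a non-reduced cameral curve}

Let $F=\bC(C)$. At the generic point of $C$, a Higgs field has a Jordan
decomposition $\varphi=\varphi_s+\varphi_n$, whose terms are rational sections
of $\ad(E)\otimes\omega_C$.

\begin{lemma}\label{l:existence}
Let $a\notin A^\heartsuit$ and $d\in\pi_1(G)$. There is a Higgs bundle of
degree $d$ over $a$ with $\varphi_n\neq0$.
\end{lemma}

\begin{proof}
The Kostant section attached to a square root of $\omega_C$ gives an everywhere
regular Higgs bundle $(E,\varphi)$ over $a$ \cite[\S4.2.4]{Ngo}. Since
$a\notin A^\heartsuit$, the generic value of $\varphi$ is not regular
semisimple. Hence $\varphi_n\neq0$. It remains to change the degree.

Over a finite extension $F'/F$, there is a reduction of $E$ to a Borel subgroup
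$B$ whose Lie algebra contains $\varphi$. Choose a point of $C$ over which
$F'/F$ is unramified, with local coordinate $z$. Then $F'$ embeds in
$\bC((z))$ over $F$. The reduction extends to $\bC[[z]]$ because $G/B$ is
proper. In a suitable trivialization we thus have
$\varphi\in\Lie(B)[[z]]\,dz$.

Let $\nu$ be a dominant cocharacter of a maximal torus of $B$. Then
$\Ad(z^\nu)\varphi$ has no pole. Regluing $E$ on the formal disc by $z^\nu$
therefore gives a Higgs bundle with the same generic fiber. Its degree differs
from that of $E$ by the class of $\nu$, up to a sign independent of $\nu$.
Every class in $\pi_1(G)$ has a dominant representative.
\end{proof}

\begin{prop}\label{p:hecke}
Let $a\notin A^\heartsuit$ and $d\in\pi_1(G)$. There are effective morphisms
$T\to\Hig^d$ with image in $h^{-1}(a)$ and with $\dim T$ arbitrarily large.
\end{prop}

\begin{proof}
Take $(E,\varphi)$ as in Lemma~\ref{l:existence}, and trivialize $\omega_C$ at
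the generic point. The centralizer of $\varphi_s$ is a reductive Lie algebra
over $F$. By the Jacobson--Morozov theorem, it contains an
$\mathfrak{sl}_2$-triple with nilpositive element $\varphi_n$. The triple
defines a grading of $\ad(E)_F$, and hence a cocharacter of the adjoint group
$\Aut(E)_F$.

On a dense open set $U\subset C$ we obtain an action of $\Gm$ on $E|_U$ by
bundle automorphisms, with weight decomposition
\[
\ad(E)|_U=\bigoplus_i\mathcal G_i,\qquad
\varphi_s\in H^0(U,\mathcal G_0\otimes\omega_C),\qquad
\varphi_n\in H^0(U,\mathcal G_2\otimes\omega_C).
\]

Let $D$ be an effective divisor of degree $k$ in $U$. Twist $E|_U$ by the
$\Gm$-torsor attached to $\cO_U(D)$. The twist is identified with $E$ on
$U\setminus D$, so it glues with $E|_{C\setminus D}$ to a $G$-bundle $E_D$. We
have
\[
\ad(E_D)|_U=\bigoplus_i\mathcal G_i(iD).
\]
Hence $\varphi$ is a Higgs field on $E_D$, and $(E_D,\varphi)$ lies over $a$.
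The construction works for relative divisors, so it defines a morphism from the
symmetric power $U^{(k)}$ to $h^{-1}(a)$.

The degree of $E_D$ differs from $d$ by $k$ times a fixed element of the finite
group $\pi_1(G)$. It therefore equals $d$ when $|\pi_1(G)|$ divides $k$.
Finally, the divisor of the nonzero rational section $\varphi_n$ depends only
on the isomorphism class of a Higgs bundle, and passing from $E$ to $E_D$ adds
$2D$ to it. So the $(E_D,\varphi)$ are pairwise non-isomorphic.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{ss:proofA}

The implication (1)$\Rightarrow$(2) is Corollary~\ref{c:reductive}. Rational
Gorenstein singularities are canonical, which gives (2)$\Rightarrow$(3).
Suppose that $a\notin A^\heartsuit$. Proposition~\ref{p:hecke} gives an
effective morphism $T\to h^{-1}(a)$ in degree $d$ with $\dim T>N$. By
Proposition~\ref{p:obstruction}(ii), condition (3) fails. For the last
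assertion of the theorem, take $a=0$. \qed

\section{Infinitesimal automorphisms of bundles}

We now give a criterion for rationality that makes no assumption on the
automorphism groups.

\begin{defn}
Let $\sI\to\Bun_G$ be the stack of pairs $(E,\xi)$, where
$\xi\in H^0(C,\ad(E))$ is nonzero. In families, $\xi$ is required to be nonzero
on every geometric fiber.
\end{defn}

\begin{prop}\label{p:criterion}
Let $\mathscr U\subset\Bun_G$ be an open substack.
\begin{enumerate}[(i)]
\item If $\jd(\sI)<(g-1)\dim G$ at all points over $\mathscr U$, then $\Hig$
has rational singularities at all points over $\mathscr U$.
\item If $\jd(\sI)\leq(g-1)\dim G$ at all points over $\mathscr U$, then $\Hig$
is log canonical at all points over $\mathscr U$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=(g-1)\dim G=\dim\Bun_G$. Let $U\to\mathscr U$ be a chart. It is a smooth
irreducible variety, say of dimension $u$. Set
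\[
X=U\times_{\Bun_G}\Hig,\qquad Y=U\times_{\Bun_G}\sI .
\]
The scheme $X$ is connected, since its fibers over $U$ are vector spaces and it
contains the zero section. By Theorem~\ref{t:basic}, it is a normal local
complete intersection variety of dimension $u+b$. The hypothesis of (i) gives
\begin{equation}\label{e:Y}
\dim Y_{l-1}<lu\qquad\text{for all }l\geq1 .
\end{equation}

Fix $n\geq1$. A point $\gamma\in U_{n-1}$ defines a $G$-bundle $E_\gamma$ on
$C\times\Spec\bC[t]/(t^n)$. View $\ad(E_\gamma)$ as a vector bundle of rank
$n\dim G$ on $C$. It is self-dual, by means of the coefficient of $t^{n-1}$ in
the Killing form. The fiber of $X_{n-1}\to U_{n-1}$ over $\gamma$ is the vector
space $H^0(C,\ad(E_\gamma)\otimes\omega_C)$. By Riemann--Roch and Serre
duality, it has dimension $nb+h^0(\ad(E_\gamma))$.

Let $S_j\subset U_{n-1}$ be the locally closed set on which
$h^0(\ad(E_\gamma))=j$. The part of $X_{n-1}$ over $S_j$ has dimension
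\begin{equation}\label{e:strata}
\dim S_j+j+nb .
\end{equation}
For $j>0$, the number $\dim S_j+j$ is at most the dimension of the set of pairs
$(\gamma,\xi)$ with $0\neq\xi\in H^0(\ad(E_\gamma))$.

Such a section can be written uniquely as $\xi=t^{n-l}\xi'$, where
$1\leq l\leq n$ and $\xi'$ is a section of $\ad(E_\gamma)/t^l$ that is nonzero
modulo $t$. For fixed $l$, the pairs are thus parametrized by
$Y_{l-1}\times_{U_{l-1}}U_{n-1}$. By \eqref{e:Y}, this scheme has dimension
\[
\dim Y_{l-1}+(n-l)u<nu .
\]

It follows that \eqref{e:strata} is less than $n\dim X$ for every $j>0$. Every
irreducible component of $X_{n-1}$ has dimension at least $n\dim X$, so the
part over $S_0$ is dense. That part is a vector bundle over an open subset of
the irreducible variety $U_{n-1}$. Hence $X_{n-1}$ is irreducible, and (i)
follows from Theorem~\ref{t:jets}(i).

Under the hypothesis of (ii), the same count with weak inequalities gives
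$\dim X_{n-1}\leq n\dim X$. We conclude by Theorem~\ref{t:jets}(ii).
\end{proof}

The function $\iota$ is upper semicontinuous on $\Bun_G$. We may therefore
apply the proposition to the open substacks defined by an upper bound on
$\iota$.

\begin{prop}\label{p:linear}
If $\iota(E)<o(G)\,g-\dim G$, then $\Hig$ has rational singularities at
$(E,\varphi)$ for every $\varphi$.
\end{prop}

\begin{proof}
Let $(E,\xi)\in\sI$, and let $\mathcal Z\subset\ad(E)$ be the kernel of
$[\xi,-]$. Its rank is at most $\dim G-o(G)$. The deformations of $(E,\xi)$ are
governed by the complex
\[
\ad(E)\xrightarrow{[\xi,-]}\ad(E),
\]
placed in degrees $0$ and $1$. Its Euler characteristic is zero, and its
$\bH^2$ is dual to $H^0(\mathcal Z\otimes\omega_C)$. Applying
\eqref{e:tangentbound} on a chart, we find
\[
\jd_{(E,\xi)}(\sI)\leq\dim\bH^1-\dim\bH^0=h^0(\mathcal Z\otimes\omega_C).
\]

Let $P$ be a semistable vector bundle of rank $r$. If $\deg P>0$, then
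$h^0(P\otimes\omega_C)=r(g-1)+\deg P$. If $\deg P\leq0$, then
$h^0(P\otimes\omega_C)\leq rg$. Indeed, either $P\otimes\omega_C$ has negative
degree and no sections, or Clifford's inequality
$h^0\leq r+\frac12\deg$ applies to it \cite[Thm.~2.1]{BGN}.

Apply these bounds to the Harder--Narasimhan factors of $\mathcal Z$. The
positive degrees add up to the degree of a subsheaf of $\ad(E)$. Hence
\[
h^0(\mathcal Z\otimes\omega_C)\leq(\dim G-o(G))\,g+\iota(E)<(g-1)\dim G .
\]
We conclude by Proposition~\ref{p:criterion}(i).
\end{proof}

\begin{remark}\label{r:linear}
Let $G$ be simple, of rank $r$ and Coxeter number $\mathsf h$, so that
$\dim G=r(\mathsf h+1)$. For each simple root $\alpha$, choose an effective
divisor $D_\alpha$ of degree $(\mathsf h+1)(2g-2)$. Let $E$ be induced from the
torus bundle whose line bundle of weight $\alpha$ is
$\cO(D_\alpha)\otimes\omega_C^{-1}$. Let $\varphi$ be the sum of the canonical
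sections of the $\cO(D_\alpha)$.

The field $\varphi$ is generically regular nilpotent. It therefore determines
its Borel reduction, and with it the divisors $D_\alpha$. We obtain an
effective family of dimension $N$. By Proposition~\ref{p:obstruction}(i), its
members are non-rational points, and they satisfy
\[
\iota(E)=\mathsf h\,(2g-2)\sum_{\beta>0}\mathrm{ht}(\beta).
\]
So the bound of Proposition~\ref{p:linear} cannot be replaced by one that grows
faster than linearly in $g$.
\end{remark}

\section{Rank two}

\begin{context}
In this section $G=\mathrm{PGL}_2$. We represent $G$-bundles by vector bundles
of rank two, and sections of the adjoint bundle by trace-free endomorphisms.
\end{context}

We improve the estimate of Proposition~\ref{p:linear} by working on an explicit
chart of $\sI$.

\subsection{Separation of variables}

Let $W_m$ be the variety of pairs $(B,a)$, where $B$ is an effective divisor of
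degree $m$ on $C$ and $a\in H^0(\cO_B)$. It is the total space of a vector
bundle of rank $m$ over $C^{(m)}$, and it is an open subset of the Hilbert
scheme of $m$ points of $C\times\bA^1$. Let
\[
Q_m:=\{(B,a,c)\in W_m\times\bA^1\mid a^2=c\text{ in }\cO_B\},
\]
with the scheme structure given by these $m$ equations. In particular
$Q_0=\bA^1$.

\begin{lemma}\label{l:chart}
The scheme $Q_m$ represents the functor of triples $(E,\xi,s)$ such that:
\begin{enumerate}[(a)]
\item $E$ is a vector bundle of rank two and degree $m$;
\item $\xi$ is a trace-free endomorphism of $E$;
\item $s$ is a nowhere vanishing section of $E$, and $s\wedge\xi s$ is not
identically zero.
\end{enumerate}
Under this identification, $B$ is the divisor of $s\wedge\xi s$ and
$\xi^2=c\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
Both of the following constructions work over an arbitrary base. Given a
triple, define $B$ and $c$ as in the statement. On $B$ we have $\xi s=as$ for a
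unique $a\in H^0(\cO_B)$, and then $a^2=c$.

Conversely, given $(B,a,c)$, define $\xi$ on $\cO s\oplus\cO s'$ by $\xi s=s'$
and $\xi s'=cs$. Locally, choose an equation $f$ of $B$ and a lift $\tilde a$
of $a$. Let $E\subset\cO(B)s\oplus\cO(B)s'$ be the subsheaf with basis $s$ and
$(s'-\tilde as)/f$. It does not depend on these choices. In this basis,
\begin{equation}\label{e:matrix}
\xi=\begin{pmatrix}\tilde a&(c-\tilde a^2)/f\\ f&-\tilde a\end{pmatrix},
\end{equation}
so $\xi$ preserves $E$. The two constructions are inverse to each other.
\end{proof}

Near a given divisor we use the following analytic coordinates. Identify
disjoint discs around the points of its support with disjoint discs in $\bC$.
Then $B$ is given by a monic polynomial $f(z)$ of degree $m$, and $a$ by a
polynomial of degree less than $m$. The equations of $Q_m$ are the coefficients
of the remainder of $a^2-c$ on division by $f$.

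\subsection{A log canonical threshold}

\begin{lemma}\label{l:threshold}
Let $k\geq1$. At every point of $Q_k$ we have
\[
\lct(W_k\times\bA^1,Q_k)\geq\min\{k,\ 1+k/2\}.
\]
Consequently $\jd(Q_k)\leq k+\max\{1,k/2\}$, and this also holds for $k=0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a small bounded neighborhood of the point, in the coordinates
above. Let $\Omega_\varepsilon\subset\Omega$ be the set on which all the
equations have absolute value at most $\varepsilon$, where
$0<\varepsilon<1/2$. We estimate its volume.

Consider the space of tuples $(z_1,\dots,z_k,a)$, where $a$ is a polynomial of
degree less than $k$. It has two maps
\begin{align*}
(z_1,\dots,z_k,a)&\longmapsto\Bigl(\prod_i(z-z_i),\,a\Bigr),\\
(z_1,\dots,z_k,a)&\longmapsto(z_1,\dots,z_k,y_1,\dots,y_k),\qquad y_i=a(z_i).
\end{align*}
The first is finite of degree $k!$. The second is injective on the set where
the $z_i$ are distinct. Up to sign, both have Jacobian $\prod_{i<j}(z_i-z_j)$.
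Hence the Lebesgue measures in $(f,a)$ and in $(z_i,y_i)$ have the same
pullback.

The value at $z_i$ of the remainder of $a^2-c$ is $y_i^2-c$. So there is a
constant $K$ such that $|y_i^2-c|\leq K\varepsilon$ for all $i$ over
$\Omega_\varepsilon$. For fixed $c$, the substitution $w=y^2$ shows that
\[
\mathrm{area}\{y\in\bC: |y^2-c|\leq K\varepsilon\}
=\int_{|w-c|\leq K\varepsilon}\frac{d^2w}{2|w|}
=O\Bigl(\frac{\varepsilon^2}{\max\{|c|,\varepsilon\}}\Bigr).
\]
The coordinates $z_i$ and $c$ are bounded over $\Omega$, say by $K'$. Therefore
\[
\mathrm{vol}(\Omega_\varepsilon)
=O\Bigl(\int_{|c|\leq K'}
\frac{\varepsilon^{2k}\,d^2c}{\max\{|c|,\varepsilon\}^k}\Bigr)
=O\bigl(\varepsilon^{\min\{2k,\,k+2\}}\,|\log\varepsilon|\bigr).
\]

Summing over $\varepsilon=2^{-i}$, we see that the sum of the squared absolute
values of the equations, raised to the power $-\lambda$, is integrable on
$\Omega$ whenever $2\lambda<\min\{2k,k+2\}$. This proves the first assertion.
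The second follows from \eqref{e:lct}, since $\dim(W_k\times\bA^1)=2k+1$. It is
clear for $Q_0=\bA^1$.
\end{proof}

\begin{prop}\label{p:ranktwo}
At every point $(E,\xi)$ of $\sI$ we have
\[
\jd_{(E,\xi)}(\sI)\leq g-1+\max\{1,\iota(E)/2\}.
\]
\end{prop}

\begin{proof}
After twisting by a line bundle, we may assume that $E$ is globally generated
and that $H^1(E)=0$. Let $m=\deg E$. A general section $s$ of $E$ satisfies
condition (c) of Lemma~\ref{l:chart}, because $\xi$ is not a scalar. It gives a
point $q=(B,a,c)$ of $Q_m$.

Forgetting $s$ is a smooth morphism near $q$, of relative dimension
$\chi(E)=m+2-2g$. The morphism $\Bun_{\mathrm{GL}_2}\to\Bun_{\mathrm{PGL}_2}$
is smooth of relative dimension $g-1$. Hence $Q_m\to\sI$ is smooth at $q$ of
relative dimension $m+1-g$, and
\begin{equation}\label{e:shift}
\jd_{(E,\xi)}(\sI)=\jd_q(Q_m)-m+g-1 .
\end{equation}

If $c\neq0$, then $a$ is a unit and $Q_m\to C^{(m)}\times\bA^1$ is \'etale at
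$q$. So $\jd_q(Q_m)=m+1$, and the inequality holds.

Suppose that $c=0$, so that $\xi$ is nilpotent. Let $M\subset E$ be its kernel.
Then $\xi$ is induced by a nonzero map $E/M\to M$. Its zero divisor $D$ has
degree
\[
k=2\deg M-\deg E\leq\iota(E).
\]
Let $D'$ be the zero divisor of the image of $s$ in $E/M$. Then $B=D+2D'$.
Since $s$ is general, $D$ and $D'$ are disjoint. The sum of disjoint divisors
is an \'etale map. Thus, \'etale locally at $q$,
\[
Q_m\cong Q_k\times_{\bA^1}Q_{m-k},
\]
where the two factors are taken at the points $q_1$ and $q_2$ that lie over $D$
and $2D'$.

We claim that $Q_{m-k}\to\bA^1$ is smooth at $q_2$, of relative dimension
$m-k$. In polynomial coordinates at $q_2$, write $a^2=fw$. At fixed $c$, the
differential of the equations is
\[
(\dot f,\dot a)\longmapsto 2a\dot a-w\dot f\pmod f .
\]
The endomorphism $\xi$ does not vanish at any point of $D'$. By
\eqref{e:matrix}, the functions $a$ and $w$ have no common zero there, so they
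generate the unit ideal of $\cO_{2D'}$. The differential is therefore
surjective, which proves the claim.

The claim and Lemma~\ref{l:threshold} give
\[
\jd_q(Q_m)=\jd_{q_1}(Q_k)+m-k\leq m+\max\{1,k/2\}.
\]
We conclude by \eqref{e:shift}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{ss:proofB}

If $\varphi$ is not nilpotent, then $\det\varphi\neq0$ and
$h(x)\in A^\heartsuit$. By Corollary~\ref{c:reductive}, the stack has rational
singularities at $x$. In particular it is log canonical there.

Since $g\geq2$, the bound $g-1+\max\{1,\iota(E)/2\}$ of
Proposition~\ref{p:ranktwo} is less than $3g-3$ when $\iota(E)\leq4g-5$. It is
at most $3g-3$ when $\iota(E)\leq4g-4$. By Proposition~\ref{p:criterion}, the
stack has rational singularities in the first range, and it is log canonical in
the second.

Finally, let $\varphi$ be nilpotent and let $k=\iota(E)\geq4g-4$. After
twisting, $E$ is an extension of $\cO$ by a line bundle $M$ of degree $k$.
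Since $k>2g-2$, we have $H^1(M)=0$ and $H^0(M^{-1}\otimes\omega_C)=0$. So
$E=M\oplus\cO$ and $\varphi$ is upper triangular. Being nilpotent, $\varphi$ is
given by a section of $M\otimes\omega_C$.

The pairs consisting of a line bundle $M$ of degree $k$ and a nonzero section
of $M\otimes\omega_C$ form a family parametrized by the zero divisor of the
section. This is an effective morphism
\[
C^{(k+2g-2)}\longrightarrow h^{-1}(0).
\]
The point $x$ lies in its image if $\varphi\neq0$. If $\varphi=0$, then $x$
lies in the closure of the image, as we see by scaling a nonzero section.

We have $N=6g-6$. The dimension $k+2g-2$ is at least $N$ because $k\geq4g-4$,
and it exceeds $N$ when $k\geq4g-3$. Proposition~\ref{p:obstruction} gives the
two remaining implications. \qed

\end{document}
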